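\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\DeclareMathOperator{\hgt}{ht}

\title[Sumsets and Tiles]{Sumsets and Tiles: Undecidability of representation over abelian groups and semilattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that no algorithm decides whether the integers can be partitioned into finitely many sets with a prescribed table of sumsets. More generally, for each group with an infinite abelian subgroup, it is undecidable whether a finite symmetric integral relation algebra embeds into the complex algebra of that group. It is likewise undecidable whether a finite Boolean semilattice embeds into the complex algebra of a semilattice. Hence the representation problem is undecidable for every nontrivial variety of monoids.
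\end{abstract}

\maketitle

\section{Introduction}

In 1952, J\'onsson and Tarski \cite{JT} studied the complex algebra of a group, formed by its subsets under the Boolean operations and setwise product, as a source of relation algebras. Recognising the subalgebras of complex algebras has since proved difficult. McKenzie \cite{McKenzie} showed that for groups they have no finite axiomatisation, and Hodkinson, Mikul\'as and Venema \cite{HMV} supplied a recursive one for any recursively axiomatised variety. For commutative structures, finite algebras are still treated one at a time. Alm and coauthors \cite{Alm,AlmEtAl} search for representations of small symmetric relation algebras over cyclic groups. Following Bergman \cite{Bergman}, Jipsen, Kurd-Misto and Wimberley \cite{JKW} ask which Boolean semilattices are representable over semilattices, and meet unresolved cases already among the eight-element algebras.

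The closest negative result is due to Hirsch and Hodkinson \cite{HH}, who confirmed a conjecture of Maddux by proving that representability of finite relation algebras \emph{by binary relations} is undecidable. Their algebras are not integral, and so are never group relation algebras. Later results for smaller signatures \cite{HJ,Neuzerling} rest on the problem of embedding a partial multiplication table into a group, which is decidable when the group is required to be abelian. To our knowledge, the decision problem has remained open for abelian groups, for semilattices, and for single infinite groups such as $\Z$.

We settle these cases. It is enough that a class of semigroups contain one infinite abelian group, or all semilattices, for representability over that class to be undecidable.

Section~\ref{sec:prelim} fixes terminology, and Section~\ref{sec:method} describes the reduction. From a finite set $\W$ of Wang tiles we compute a finite algebra $\fA_\W$ and prove a cycle of implications:
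\[
\boxed{\begin{array}{c}\W\text{ tiles}\\ \text{the plane}\end{array}}
\Rightarrow
\boxed{\begin{array}{c}\fA_\W\text{ is representable}\\ \text{over }\Z\end{array}}
\Rightarrow
\boxed{\begin{array}{c}\text{over a semigroup}\\ \text{or by relations}\end{array}}
\Rightarrow
\boxed{\begin{array}{c}\W\text{ tiles}\\ \text{the plane}\end{array}}
\]
This cycle and its variants give the undecidability of:
\begin{itemize}
\item the existence of a partition of $\Z$ with a given sumset table (Th.~\ref{th:Z});
\item representability over any fixed infinite abelian group, and over the classes of abelian and of Boolean groups (Th.~\ref{th:abelian});
\item representability by relations for finite \emph{symmetric integral} relation algebras, strengthening \cite{HH} (Th.~\ref{th:RRA});
\item representability of finite Boolean semilattices (Th.~\ref{th:main});
\item representability over any nontrivial variety of monoids (Th.~\ref{th:varieties}).
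\end{itemize}
The three lemmas behind these results are proved in Section~\ref{sec:proofs}. Section~\ref{sec:boundary} compares the results with nearby decidable problems.

\section{Preliminaries}\label{sec:prelim}

\begin{Definition}[Algebras]
An \emph{algebra} is a Boolean algebra with a binary operation $\circ$ that preserves finite joins, including the empty join, in each argument. A finite algebra is specified by listing the triples of atoms with $c\le d\circ d'$.

A \emph{Boolean semilattice} is an algebra in which $\circ$ is associative and commutative and $a\le a\circ a$ holds. A finite algebra is a \emph{symmetric integral relation algebra} if $\circ$ is associative, has a unit $e$ that is an atom, and the relation $c\le d\circ d'$ on atoms is invariant under all permutations of $c,d,d'$. Converse is then the identity map, and we omit it.
\end{Definition}

\begin{Definition}[Representations]
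The \emph{complex algebra} of a semigroup $S$ is its powerset with $X\circ Y=\{xy\mid x\in X,\ y\in Y\}$. A \emph{representation over $S$} is an embedding into this algebra. It is \emph{unital} if $S$ is a monoid and a unit of $\circ$ is sent to the singleton of the identity of $S$. An algebra is \emph{representable over a class} if it has a representation over some member of the class.

A \emph{representation by relations} is an embedding into the algebra of all subrelations of a transitive relation, with $\circ$ as composition.
\end{Definition}

We will work with representations as labellings. For a finite algebra, a representation over $S$ amounts to a map $\lambda$ from $S$ \emph{onto} the atoms such that, for all $x,y,g\in S$ and all atoms $c,d$:
\begin{itemize}
\item[(R1)] $\lambda(xy)\le\lambda(x)\circ\lambda(y)$;
\item[(R2)] if $\lambda(g)\le c\circ d$, then $g$ is a product of an element labelled $c$ and an element labelled $d$.
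\end{itemize}
The same description applies to representations by relations, with $S$ a transitive relation under the partial product $(r,s)(s,t)=(r,t)$.

\begin{Remark}
In a unital representation of a symmetric integral relation algebra over a group, (R1) forces $\lambda(g^{-1})=\lambda(g)$. Unital representations are therefore group representations in the usual sense of relation algebra, and they induce ordinary relation algebra representations by labelling the pair $(x,y)$ with $\lambda(x^{-1}y)$.
\end{Remark}

\section{Method and consequences}\label{sec:method}

A \emph{Wang tile} is a quadruple $t=(t_l,t_d,t_r,t_u)$ of colours, for its left, lower, right and upper edges. A finite set $\W$ of tiles \emph{tiles the plane} if there is a map $\tau:\Z^2\to\W$ with $\tau(m,n)_r=\tau(m+1,n)_l$ and $\tau(m,n)_u=\tau(m,n+1)_d$ for all $m,n$. By K\"onig's lemma, it suffices to tile arbitrarily large squares.

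\begin{Theorem}[\cite{Berger}]\label{th:Berger}
It is undecidable whether a finite set of Wang tiles tiles the plane.
\end{Theorem}

In the next section we compute from $\W$ four finite algebras: $\fA^1_\W=\fA_\W$, two extensions $\fA^2_\W$ and $\fA^3_\W$ of it by one atom, and $\fB_\W$. We call them the \emph{tiling algebras} of $\W$. By construction, each $\fA^\nu_\W$ is a symmetric integral relation algebra provided it is associative. We state their properties here and defer the proofs.

\begin{Lemma}\label{lm:sound}
If a tiling algebra of $\W$ has a representation over a semigroup, or by relations, then $\W$ tiles the plane.
\end{Lemma}

\begin{Lemma}\label{lm:group}
Let $\Gamma$ be a group with an infinite abelian subgroup. There is $\nu\in\{1,2,3\}$, depending only on $\Gamma$, such that $\fA^\nu_\W$ has a unital representation over $\Gamma$ whenever $\W$ tiles the plane. For $\Gamma=\Z$ one may take $\nu=1$.
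\end{Lemma}

\begin{Lemma}\label{lm:semi}
If $\W$ tiles the plane, then $\fB_\W$ has a unital representation over a countable semilattice with identity.
\end{Lemma}

The main theorem follows.

\begin{Theorem}\label{th:main}
Let $\mathsf K$ be a class of semigroups.
\begin{enumerate}
\item If $\mathsf K$ contains a group with an infinite abelian subgroup, it is undecidable whether a finite symmetric integral relation algebra is representable over $\mathsf K$.
\item If $\mathsf K$ contains all countable semilattices with identity, it is undecidable whether a finite Boolean semilattice is representable over $\mathsf K$.
\end{enumerate}
Both statements remain true if representations are required to be unital.
\end{Theorem}

\begin{proof}
For (1), fix such a group and take $\nu$ from Lemma~\ref{lm:group}. By Lemmas~\ref{lm:sound} and~\ref{lm:group}, $\W$ tiles the plane iff $\fA^\nu_\W$ is representable over $\mathsf K$, iff it is unitally so. A decision procedure would thus contradict Theorem~\ref{th:Berger}: given $\W$, answer `no' if $\fA^\nu_\W$ is not associative, and otherwise run the procedure on it. For (2), use Lemma~\ref{lm:semi} in the same way, first checking whether $\fB_\W$ is a Boolean semilattice.
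\end{proof}

Taking for $\mathsf K$ the class of semilattices shows that the representability question of \cite{Bergman,JKW} has no algorithmic answer. Taking $\mathsf K=\{\Z\}$ gives a statement of additive combinatorics.

\begin{Theorem}\label{th:Z}
No algorithm decides, given $n$ and $T\subseteq\{1,\dots,n\}^3$, whether $\Z$ has a partition into nonempty sets $X_1,\dots,X_n$ such that
\[
X_i+X_j=\bigcup\{X_k\mid (i,j,k)\in T\}\qquad\text{for all }i,j.
\]
\end{Theorem}

Over a finite group all labellings can be inspected, so we also have a dichotomy.

\begin{Theorem}\label{th:abelian}
For an abelian group $G$, representability of finite symmetric integral relation algebras over $G$ is decidable if and only if $G$ is finite. Representability over the class of abelian groups, and over the class of Boolean groups, is undecidable.
\end{Theorem}

The same dichotomy holds for locally finite groups, since every infinite one has an infinite abelian subgroup \cite{HK}.

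Next, because Lemma~\ref{lm:sound} covers representations by relations, the proof of Theorem~\ref{th:main} applies to a whole interval of classes.

\begin{Theorem}\label{th:RRA}
Let $\mathsf C$ be a class of representable relation algebras that contains every finite symmetric integral relation algebra with a unital representation over $\Z$. Then membership in $\mathsf C$ is undecidable for finite symmetric integral relation algebras. In particular, this holds for the class of all representable relation algebras.
\end{Theorem}

Lastly, the two parts of Theorem~\ref{th:main} together cover all varieties of monoids.

\begin{Theorem}\label{th:varieties}
Representability of finite algebras over a variety $\mathsf V$ of monoids is decidable if and only if $\mathsf V$ is trivial.
\end{Theorem}

\begin{proof}
The trivial case is clear. Otherwise $\mathsf V$ contains a monoid generated by one element $m\ne1$. If some positive power of $m$ is $1$, this is a nontrivial cyclic group, and its infinite direct powers are infinite abelian groups in $\mathsf V$. If not, identifying all positive powers of $m$ yields the two-element semilattice, which generates all semilattices with identity. Theorem~\ref{th:main} applies in either case.
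\end{proof}

Since a fixed sentence can be evaluated effectively in a finite algebra, we note:

\begin{Corollary}
For $\mathsf K$ as in either part of Theorem~\ref{th:main}, no sentence of first- or higher-order logic defines representability over $\mathsf K$ among the finite algebras.
\end{Corollary}

\section{Proofs of the tiling lemmas}\label{sec:proofs}

The grid will consist of products $x_my_n$, with horizontal steps given by left factors and vertical steps by right factors. Forcing tile atoms onto such products, and using `white' atoms elsewhere in a step-by-step construction, is the method of \cite{HH}. Left and right factors, together with residues of the coordinates, are used to obtain grids in associative frames in \cite{Knudstorp}.

What must be added is a way to cope with commutativity. In an abelian group, a sum can be regrouped, and grid points that were not meant to be neighbours come to differ by a step. We do not try to prevent this. Instead we let a tiling have \emph{defects}, which match anything, and keep them rare by making each defect emit a unit of flow through edges of bounded capacity. The usual comparison of area with perimeter then leaves room for a line of defects, but not for a positive density of them.

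Throughout, $C=42$, and indices $i,j$ range over $\Z/3\Z$.

\begin{Definition}[Pieces and layouts]
A \emph{piece} $p$ consists of a \emph{phase} $(i,j)$, a \emph{face} in $\W\cup\{\star\}$, and \emph{flows} $(p_l,p_d,p_r,p_u)\in\{0,\dots,C\}^4$ such that
\[
p_l+p_d\le p_r+p_u,\quad\text{with strict inequality if the face is }\star.
\]
A piece with face $\star$ is a \emph{defect}. Write $p\rightarrow q$ if $p_r\le q_l$ and either one of $p,q$ is a defect or the right colour of $p$'s face is the left colour of $q$'s. Define $p\uparrow q$ likewise, using $p_u\le q_d$ and the upper and lower colours.

A \emph{layout} assigns to each $(m,n)\in\Z^2$ a piece $\kappa(m,n)$ of phase $(m,n)\bmod 3$, so that $\kappa(m,n)\rightarrow\kappa(m+1,n)$ and $\kappa(m,n)\uparrow\kappa(m,n+1)$.

A defect $p$ is \emph{open to the left} if $p_l=C$, \emph{to the right} if $p_r=0$, \emph{below} if $p_d=C$, and \emph{above} if $p_u=0$. Any piece at all fits against an open side.
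\end{Definition}

\begin{Lemma}\label{lm:layouts}
Suppose $\W$ tiles the plane, and let $m\in\Z$. Each of the following requirements is met by some layout.
\begin{itemize}
\item[(a)] A given piece of phase $(m,n)\bmod3$ stands at $(m,n)$.
\item[(b)] Column $m$ is $3$-periodic; its pieces in rows $\equiv j$ are open on one chosen side (left, right or below); and its other pieces are open above.
\item[(c)] Columns $m$ and $m+1$ are both $3$-periodic.
\item[(d)] For a given $E\subseteq\Z$ with $|E|\le C$, the pieces at $(m,n)$, $n\in E$, are all open on one chosen side (left or right).
\end{itemize}
The same holds with the two directions exchanged.
\end{Lemma}

\begin{proof}
Fix a tiling $\tau$. Suppose finitely many consecutive columns have been filled correctly, and each face in the two outermost ones is $\star$ or agrees with $\tau$. We can complete them to a layout by using the faces of $\tau$, with flows $(0,0,0,0)$ to their left and $(C,0,C,0)$ to their right. So it suffices to describe the relevant columns.

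For (b), fill column $m$ with defects. In rows $\not\equiv j$ use flows $(0,1,C,0)$. In rows $\equiv j$ use $(C,0,C,1)$, $(0,0,0,1)$ or $(0,C,C,1)$, for left, right and below respectively.

For (c), fill column $m$ with defects of flows $(0,0,1,0)$, and column $m+1$ with defects of flows $(1,0,2,0)$.

For (d), put defects in the rows of $E$ and faces of $\tau$ elsewhere. In row $n$ use flows
\[
\bigl(f,\ |E\cap(-\infty,n)|,\ f,\ |E\cap(-\infty,n]|\bigr),
\]
where $f=C$ for the left side and $f=0$ for the right.

For (a), fill columns $m-1$ and $m+1$ as in (d) with $E=\{n\}$, open to the right and to the left respectively. In column $m$, put defects of flows $(0,0,1,0)$ everywhere below the given piece, and defects of flows $(0,C,1,C)$ everywhere above it.
\end{proof}

We can now define the algebras. They all have the following atoms:
\begin{itemize}
\item a unit $e$;
\item \emph{horizontal} atoms $\alpha_i$, $h_i$ and $w_1$;
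\item \emph{vertical} atoms $\beta_j$, $v_j$ and $w_2$;
\item the pieces.
\end{itemize}
We call $\alpha_i,\beta_j$ \emph{axis atoms}, $h_i,v_j$ \emph{step atoms}, and the $w$'s \emph{white}.

\begin{Definition}[Tiling algebras for groups]
An unordered triple of atoms, with repetitions allowed, is \emph{forbidden} if it has one of these forms:
\begin{itemize}
\item[(F0)] $\{e,c,d\}$ with $c\ne d$;
\item[(F1)] $\{\alpha_i,\beta_j,c\}$ with $c$ not a piece of phase $(i,j)$;
\item[(F2)] $\{\alpha_i,\alpha_{i'},c\}$ with $c\neq e$ not horizontal, or $\{\beta_j,\beta_{j'},c\}$ with $c\neq e$ not vertical;
\item[(F3)] $\{p,h_i,q\}$ with $p,q$ of phases $(i,j),(i+1,j)$ and not $p\rightarrow q$, or $\{p,v_j,q\}$ with $p,q$ of phases $(i,j),(i,j+1)$ and not $p\uparrow q$.
\end{itemize}
In $\fA^1_\W$, let $c\le d\circ d'$ iff $\{c,d,d'\}$ is not forbidden.

To obtain $\fA^2_\W$ and $\fA^3_\W$, keep these products and add an atom $o$ with $o\circ c=c\circ o=o$ for every other atom $c$. Let $o\circ o=\neg o$ in $\fA^2_\W$, and let $o\circ o$ be the top element in $\fA^3_\W$.
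\end{Definition}

\begin{Definition}[Tiling algebra for semilattices]
The algebra $\fB_\W$ has one additional white atom $w_3$. The \emph{sort} $\sigma(c)$ of an atom is $\varnothing$ for $e$, $\{1\}$ for horizontal atoms, $\{2\}$ for vertical atoms, and $\{1,2\}$ for pieces and $w_3$. For $d,d'\ne e$, let $c\le d\circ d'$ iff $\sigma(c)=\sigma(d)\cup\sigma(d')$ and:
\begin{itemize}
\item[(S1)] if $\{d,d'\}=\{\alpha_i,\beta_j\}$, then $c$ is a piece of phase $(i,j)$;
\item[(S2)] if one of $d,d'$ is an axis atom and the other a step atom, then $c$ is not a piece;
\item[(S3)] if $c$ is a piece of phase $(i,j)$, then $c\rightarrow q$ when $\{d,d'\}=\{h_i,q\}$ with $q$ of phase $(i+1,j)$, and $c\uparrow q$ when $\{d,d'\}=\{v_j,q\}$ with $q$ of phase $(i,j+1)$.
\end{itemize}
\end{Definition}

We begin with the passage from representations to tilings.

\begin{proof}[Proof of Lemma~\ref{lm:sound}]
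In each tiling algebra, $\alpha_i\le h_i\circ\alpha_{i+1}$ and $\beta_j\le\beta_{j+1}\circ v_j$, and $\alpha_i\circ\beta_j$ is the join of the pieces of phase $(i,j)$. Let $\lambda$ be a representation. Factor an element labelled by a piece of phase $(0,0)$ as $x_0y_0$, with labels $\alpha_0$ and $\beta_0$. By (R2), choose recursively
\[
x_m=s_mx_{m+1},\qquad y_n=y_{n+1}t_n,
\]
where $x_m,s_m,y_n,t_n$ are labelled $\alpha_m,h_m,\beta_n,v_n$. All products $x_my_n$ are defined, even in a representation by relations, where every $x_m$ ends at the point at which every $y_n$ begins.

By (R1), $\kappa(m,n):=\lambda(x_my_n)$ is a piece of phase $(m,n)\bmod 3$. Since
\[
x_my_n=s_m(x_{m+1}y_n)=(x_my_{n+1})t_n,
\]
(F3) or (S3) gives $\kappa(m,n)\rightarrow\kappa(m+1,n)$ and $\kappa(m,n)\uparrow\kappa(m,n+1)$ for all $m,n\ge0$.

Consider an $N\times N$ square. Along each row, the sum of the differences $p_r-p_l$ is at most $C$, because $p_r\le q_l$ for consecutive pieces $p,q$. The same holds for $p_u-p_d$ along each column. Every piece contributes at least $0$ to the total, and every defect at least $1$. Hence the square has at most $2CN$ defects.

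Given $k$, take $N=kM$ with $M>2Ck$. One of the $M^2$ disjoint $k\times k$ blocks then has no defect, and its faces tile a $k\times k$ square.
\end{proof}

The two remaining proofs build a labelling in finite stages, and share some bookkeeping.

\begin{Definition}[Charts]
Given a labelling, call an element an \emph{axis element}, a \emph{step} or a \emph{cell} if its label is an axis atom, a step atom or a piece. Let $A$ and $B$ be the sets of elements labelled by $\alpha$'s and by $\beta$'s. A \emph{chart} consists of:
\begin{itemize}
\item partitions of $A$ and of $B$ into \emph{families};
\item an integer \emph{height} $\hgt z$ for each axis element $z$, congruent modulo $3$ to the index of its label;
\item a layout $\kappa_{PQ}$ for each pair of families $P\subseteq A$, $Q\subseteq B$.
\end{itemize}
For $a\in P$ and $b\in Q$, write $[a,b]=\kappa_{PQ}(\hgt a,\hgt b)$.
\end{Definition}

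\begin{proof}[Proof of Lemma~\ref{lm:group}]
Call a countably infinite abelian group $G$ \emph{basic} if $2G=0$, or $3G=0$, or $G$ has only finitely many elements of order $2$ or $3$. Every infinite abelian group has a basic subgroup. Indeed, if it has infinitely many elements of order $2$, or of order $3$, countably many of them generate one, and otherwise any countably infinite subgroup will do.

Fix a basic subgroup $G$ of $\Gamma$, taking $G=\Gamma$ if possible, and let $\nu$ be the minimum of $3$ and the index of $G$. A unital representation of $\fA^1_\W$ over $G$ extends to one of $\fA^\nu_\W$ over $\Gamma$ by labelling $\Gamma\setminus G$ with $o$. This is because $X(\Gamma\setminus G)=(\Gamma\setminus G)X=\Gamma\setminus G$ for nonempty $X\subseteq G$, while $(\Gamma\setminus G)^2$ is $G$ for index $2$ and $\Gamma$ for larger index. So we assume that $\W$ tiles the plane and represent $\fA^1_\W$ over $G$, written additively.

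\medskip
\textbf{Stages.} A \emph{stage} consists of a finite set $\Delta=-\Delta\subseteq G\setminus\{0\}$, a labelling $\lambda$ of $\Delta$ by atoms other than $e$, and a chart, such that $z$ and $-z$ always have the same label, family and height, and:
\begin{itemize}
\item[(C1)] the labels of three elements of $\Delta$ with sum $0$ never form a forbidden triple;
\item[(C2)] $a+b\in\Delta$ and $\lambda(a+b)=[a,b]$ for all $a\in A$, $b\in B$;
\item[(C3)] $(A+A)\cap(B+B)\subseteq\{0\}$;
\item[(C4)] two axis elements whose sum is a step lie in one family, and their heights differ by at most $1$;
\item[(C5)] for each family $P$ and each $u\in G$: if $u\ne0$, then $u+z$ is an axis element for at most $8$ elements $z\in P$; and if $u\notin A\cup B$, then $u+z$ is a cell for at most $C$ elements $z\in P$.
\end{itemize}
Write $X_0$ for $X\cup\{0\}$. By (C1) and (C2):
\begin{itemize}
\item[$(\dagger)$] an element of $\Delta$ has a horizontal label if it lies in $A_0+A_0$, has a vertical label if it lies in $B_0+B_0$, and is a cell if it lies in $A+B$.
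\end{itemize}

We start with a nonempty set $\Delta$ labelled entirely by $w_1$. If $2G\ne0$, we include in it the finitely many elements of order $2$. Consequently, at all later stages, a cell $g$ satisfies $2g=0$ only if $2G=0$.

\medskip
\textit{Outline.} We show that any stage can be extended so as to
\begin{itemize}
\item[(I)] label a given $g\ne0$; or
\item[(II)] contain elements labelled $c$ and $d$ with sum $g$, given $g\in\Delta$ and atoms $c,d\ne e$ such that $\{\lambda(g),c,d\}$ is not forbidden.
\end{itemize}
There are countably many such tasks, so a chain of stages carries out all of them. Take its union and put $\lambda(0)=e$. Every atom occurs as a label, since $\{w_1,c,w_1\}$ is never forbidden. Then (C1) and (II) give (R1) and (R2), the instances involving $e$ being immediate.

For (I), if $g\notin\Delta$, label $\pm g$ with $w_2$ if $g\in B+B$, and with $w_1$ otherwise. Only (C1) needs checking. A forbidden triple that contains a white atom but not $e$ has two axis atoms. No such triple arises, because $g\notin A+B$ by (C2), and $g$ does not lie in both $A+A$ and $B+B$ by (C3).

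The rest of the proof concerns (II). We assume that $\Delta$ does not already contain the required elements.

\medskip
\textbf{Step 1: Fresh elements.} Let $F$ be the set of sums of at most seven elements of $\Delta$. Choose $x$, and put $y=g-x$, so that for $1\le k\le4$,
\begin{equation}\label{eq:generic}
\text{neither $kx$ nor $ky$ lies in $F$, unless $kG=0$.}
\end{equation}
This is possible since, in a basic group, multiplication by such a $k$ is either zero or has finite kernel. Call the elements of $\Phi=\{\pm x,\pm y\}$ \emph{fresh}. Call a list of them \emph{pure} if it is drawn from $\{\pm x\}$ alone or from $\{\pm y\}$ alone, and \emph{mixed} otherwise. We will repeatedly use:
\begin{itemize}
\item[$(*)$] Suppose a sum of one, two or three fresh elements equals a sum of at most four elements of $\Delta$. Then it has at least two terms, and it equals $0$ if pure and $\pm g$ if mixed.
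\end{itemize}
To see this, substitute $g-x$ for $y$. By \eqref{eq:generic}, the resulting coefficient $k$ of $x$ satisfies $kG=0$, so $k\ne\pm1$. With two terms, either $k=0$ and the claim is clear, or $2G=0$ and signs are immaterial. With three terms, $k=\pm3$ and $3G=0$. Up to an overall sign each term is then $x$ or $x-g$, and the claim follows.

In particular, $\Phi$ is disjoint from $\Delta_0$, and $x\ne\pm y$. Label $\pm x$ with $c$ and $\pm y$ with $d$. Let $A'$ and $B'$ be the enlarged sets of axis elements, and put
\[
\Delta'=\Delta\cup\Phi\cup(A'+B').
\]

\medskip
\textbf{Step 2: Uniqueness of sums.} We claim that
\begin{itemize}
\item[(U1)] $(A'_0+A'_0)\cap(B'_0+B'_0)=\{0\}$;
\item[(U2)] $A'+B'$ is disjoint from $A'+A'$ and from $B'+B'$.
\end{itemize}
First observe the following, by $(\dagger)$. If $c,d$ are both $\alpha$'s, then $\lambda(g)$ is horizontal, so $g$ lies in neither $B_0+B_0$ nor $A+B$; symmetrically for two $\beta$'s. If they are an $\alpha$ and a $\beta$, then $g$ is a cell, so it lies in neither $A_0+A_0$ nor $B_0+B_0$. In that case $g\notin A+B$ as well, since the summands would be labelled $c$ and $d$, contrary to assumption.

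For (U1), let $a_1+a_2+b_1+b_2=0$ with $a_1,a_2\in A'_0$ and $b_1,b_2\in B'_0$. We must show $a_1+a_2=0$. If no term is fresh, this follows from (C3) and $(\dagger)$. If the fresh terms are pure, then by $(*)$ they are $a_1,a_2$ or $b_1,b_2$, and have sum $0$. If they are mixed and number at most three, then $\pm g$ is the sum of the other terms, contradicting the observation. If all four are fresh and $a_1+a_2\ne0$, then $2x=\pm2y\ne0$. So $2G\ne0$, and either $2g=0$ or $4x=2g$. The former is impossible because $g$ is a cell. The latter gives $4G=0$, which in a basic group implies $2G=0$.

For (U2), by symmetry suppose $a_1+a_2+a_3+b=0$ with $a_1,a_2,a_3\in A'$ and $b\in B'$. Some term is fresh, by $(\dagger)$. If the fresh terms are pure, then by $(*)$ they are among the $a$'s and have sum $0$, whence $b\in A_0$, which is absurd. If they are mixed and number at most three, then $\pm g$ is the sum of the other terms. So either $c,d$ are both $\alpha$'s and $g\in A_0+B$, or they are an $\alpha$ and a $\beta$ and $g\in A_0+A_0$. Both contradict the observation. If all four are fresh, the equation takes the form $kx=\pm g$ or $ky=\pm g$ with $|k|\le4$, and \eqref{eq:generic} gives $g=0$.

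\medskip
\textbf{Step 3: The chart.} If neither $c$ nor $d$ is an axis atom, the chart is unchanged. Otherwise, exchanging $x$ with $y$ and the two directions if necessary, assume $c=\alpha_i$. Letters (a)--(d) refer to Lemma~\ref{lm:layouts}.

\begin{enumerate}
\item \emph{$d=\alpha_{i'}$.} Make $\Phi$ a new family, with heights in a set $\{m,m+1\}$. Pair it with every family of $B$ by one and the same layout from (c).
\item \emph{$g\in A$ and $d$ is a step atom.} Add $\pm x$ to the family of $g$, with $|\hgt x-\hgt g|\le1$, and keep all layouts.
\end{enumerate}
In every other case, $P=\{\pm x\}$ is a new family, of some height $m\equiv i$. We choose $\kappa_{PQ}$ for the families $Q\subseteq B$ as follows, using the same layout for all $Q$ except in case~(5).
\begin{enumerate}
\setcounter{enumi}{2}
\item \emph{$d=\beta_j$.} Use (b), with rows $\equiv j+1$ open below. Make $\{\pm y\}$ a new family too, and pair it with all families of $A$ by one layout from the transposed form of (b), with columns $\equiv i+1$ open to the left in row $\hgt y$. Pair the two new families by (a), so that $[x,y]=\lambda(g)$.
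\item \emph{$g\in B$.} By (F1), $d$ is a piece of phase $(m,\hgt g)\bmod 3$. Use (a), so that $[x,g]=d$.
\item \emph{$d=h_k$ and $g\notin A$.} Also $g\notin B$, by (F1). Hence, by (C5), the set
\[
E_Q=\{\hgt b\mid b\in Q,\ g+b\text{ is a cell in }\Delta\}
\]
has at most $C$ members. Use (d) for $E_Q$, open to the right if $i=k$ and to the left otherwise.
\item \emph{$d=v_j$.} Use (b), with rows $\equiv j+1$ open below.
\item \emph{$d$ is a piece of phase $(i',j)$ and $g\notin B$.} Use (b), with rows $\equiv j$ open to the left if $i'=i-1$, rows $\equiv j$ open to the right if $i'=i+1$, and rows $\equiv j+1$ open below if $i'=i$.
\item \emph{$d$ is white.} Use any layout.
\end{enumerate}

Now label each $a+b\in A'+B'$ with $[a,b]$, and call it a \emph{new sum} if $a$ or $b$ is fresh. By (U1), the summands are uniquely determined, and the sum is neither $0$ nor an axis element. By $(*)$, a new sum can lie in $\Delta\cup\Phi$ in only two ways: as $\pm g$ in case (3), or as $\pm y$, with summands $\pm x$ and $\pm g$, in case (4). In both, the two labels agree. Thus the labelling is well defined and (C2) holds, while (C3) follows from (U1).

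\medskip
\textbf{Step 4: Conditions (C1) and (C4).} First consider three elements of $\Delta\cup\Phi$, not all in $\Delta$, with sum $0$. By $(*)$, either they are all fresh and have the same label, or they are $\pm x,\pm y,\pm g$. Neither kind of triple is forbidden. If two of the elements are axis elements and the third is a step, we are in case (1) or (2), where the chart was chosen to satisfy (C4). This proves (C4).

No triple of the form (F1) occurs, by (C2). One of the form (F2) would lie in $\Delta\cup\Phi$, by (U2). There remains (F3). So let $z+z'+s=0$, where $s$ is a step, $z'$ is a cell, and $z$ is a new sum outside $\Delta\cup\Phi$.

In case (1), $s\in\Delta$, so $z'$ is a new sum by $(*)$. Both pieces come from the same two adjacent $3$-periodic columns. If their phases are adjacent, they occur next to each other there, in the corresponding order, and so they fit.

In case (3), again $s\in\Delta$ and $z'$ is a new sum. The labels of new sums are $\lambda(g)$, the three pieces of the chosen column, and the three pieces of the chosen row. Among them, vertically adjacent phases have first coordinate $i$. The piece of phase $(i,j+1)$ is open below and that of phase $(i,j-1)$ is open above, so both fit against anything of phase $(i,j)$. The former also fits under the latter, as they are consecutive in the column. Horizontal adjacency is symmetric.

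In the other cases, $z=\pm x+b$ with $b\in B$, and there are four possibilities.
\begin{itemize}
\item \emph{$z'=\pm x+b'$ is a new sum and $s\in\Delta$.} By $(*)$, $b+b'+s=0$. By (C4), the two pieces stand in equal or consecutive places in one column of one layout.
\item \emph{$z'$ is a new sum and $s=\pm y$.} The two phases have the same first coordinate, so (F3) applies only if $d$ is vertical. This is case (6), where both pieces come from one $3$-periodic column.
\item \emph{$z'=\pm y$ is not a new sum.} This is case (7). Whenever the phases are adjacent, $\lambda(z)$ is open on the side facing $d$.
\item \emph{$z'\in\Delta$.} By $(*)$, $s=\pm y$ and $z'=\pm g-b$. In case (2), the pieces are $[x,b]$ and $[g,b]$, which stand in equal or consecutive places in one row of one layout. In case (5), $g+b$ or $g-b$ is a cell in $\Delta$, so $\hgt b\in E_Q$ for the family $Q$ of $b$. Hence $\lambda(z)$ is open on the side tested by $h_k$, if any. In case (6), $\lambda(z)$ is open above if $\hgt b\equiv j$, and below if $\hgt b\equiv j+1$.
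\end{itemize}
None of these triples is forbidden, so (C1) holds.

\medskip
\textbf{Step 5: Condition (C5).} Fix a family $P$ of the new chart, an element $u$, and one of the two counts in (C5) whose hypothesis $u$ satisfies. Call a counted $z\in P$ \emph{inherited} if $z$ and $u+z$ both lie in $\Delta$.

Suppose some counted element is inherited, so that $u\in\Delta+\Delta$ and $P$ meets $\Delta$. We show that all are, so the bound from the previous stage applies. By $(*)$, no element of $\Delta'\setminus\Delta$ is a sum of three elements of $\Delta$. A counted $z$ that is not inherited must therefore be fresh. We are then in case (2), with $z=\pm x$ and $u+z\notin\Delta$. There, the only axis elements outside $\Delta$ are $\pm x$, and the only cells outside $\Delta$ are the sums $\pm x+b$. By $(*)$ we get $u=0$ in the first count and $u=b\in B$ in the second, contrary to hypothesis.

Suppose instead that none is inherited. At most $4$ counted elements are fresh, and the others have $z\in\Delta$ and $u+z\notin\Delta$. In the first count this forces $u+z\in\Phi$, for a total of at most $8$. In the second, at most $6$ have $u+z\in\Phi\cup\{\pm(x-y)\}$. For each of the rest, there is a fresh axis element $f$ with $(u-f)+z\in A\cup B$. As $u$ is not an axis element, $u-f\ne0$, so the first bound at the previous stage allows at most $8$ elements $z$ for each $f$. The total is at most $4+6+4\cdot8=C$.

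We have obtained a stage that carries out (II), and the proof is complete.
\end{proof}

For semilattices we build the underlying structure along with the labelling.

\begin{proof}[Proof of Lemma~\ref{lm:semi}]
Write the operation as $\vee$ and its identity as $0$. A \emph{stage} is now a finite semilattice $S$ with $0$, a labelling $\lambda$ of all of $S$ by atoms of $\fB_\W$ that satisfies (R1) and $\lambda^{-1}(e)=\{0\}$, and a chart. We require the following conditions, together with their counterparts with the two directions exchanged:
\begin{itemize}
\item[(D1)] $\lambda(a\vee b)=[a,b]$ for all $a\in A$, $b\in B$.
\item[(D2)] If $a=s\vee a'$, where $a,s,a'$ are labelled $\alpha_i,h_i,\alpha_{i+1}$, then $a$ and $a'$ lie in one family and $\hgt a'=\hgt a+1$.
\item[(D3)] For each $z$ with horizontal label and each family $Q\subseteq B$, there are a layout $\kappa$ and an integer $k$ such that $\lambda(z\vee b)=\kappa(k,\hgt b)$ whenever $b\in Q$ and $z\vee b$ is a cell whose phase has second coordinate $\hgt b\bmod3$.
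\end{itemize}
Start with the two-element semilattice labelled by $e$ and $w_3$. Since $w_3\le c\circ w_3$ for every atom $c$, it suffices, as before, to extend any stage so as to factor a given $g$ with $\lambda(g)\le c\circ d$, where $c,d\ne e$.

\medskip
\textbf{The extension.} On $S\times\mathcal P(\{x,y\})$, consider the closure operator that sends $(z,X)$ to $(z\vee g,\{x,y\})$ if $z\ge g$ or $X=\{x,y\}$, and fixes it otherwise. Its closed elements form a semilattice $S'$ extending $S$. The new elements are uniquely of the form $x\vee z$ or $y\vee z$, with $z\in S$ and $z\not\ge g$. Moreover $x\vee y=g$, and so $x\vee z=y\vee z=z$ for $z\ge g$.

Label $x$ with $c$ and $y$ with $d$. We describe the chart when $c$ is an $\alpha$; the same rules apply to $\beta$'s and to $y$. If $(\lambda(g),d,c)=(\alpha_i,h_i,\alpha_{i+1})$, add $x$ to the family of $g$ at height $\hgt g+1$. Otherwise make $P=\{x\}$ a new family, of some admissible height $m$, and choose $\kappa_{PQ}$ as follows.
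\begin{itemize}
\item If $d=h_i$ and $c=\alpha_{i+1}$, take $\kappa$ and $k$ from (D3) for $g$ and $Q$. If $k\equiv i$, translate $\kappa$ horizontally so that column $k$ becomes column $m-1$, and use the result.
\item If $d=v_j$, use Lemma~\ref{lm:layouts}(b), with rows $\equiv j+1$ open below.
\item If $Q=\{y\}$, use Lemma~\ref{lm:layouts}(a), so that $[x,y]=\lambda(g)$.
\item In all other situations, use any layout.
\end{itemize}
A new element $x\vee z$ with $z\ne0$ is labelled as (D1) demands if one of $x,z$ is labelled by an $\alpha$ and the other by a $\beta$. Otherwise it gets the white atom of sort $\sigma(c)\cup\sigma(\lambda(z))$. Treat $y\vee z$ likewise.

Since $\sigma(\lambda(g))=\sigma(c)\cup\sigma(d)$, the sort of a join in $S'$ is the union of the sorts. In particular, if $c$ is horizontal then no $b\in B$ lies above $g$. So (D1) holds, and with it (S1).

\medskip
\textbf{Conditions (S2), (S3) and (D2).} All axis elements and steps lie in $S\cup\{x,y\}$. The join $x\vee y=g$ is permitted by hypothesis, and satisfies (D2) by the choice of chart. The join of $x$ or $y$ with a nonzero $z\in S$ is either $z$, or white, or a cell formed from two axis elements. This gives (S2) and (D2), and also (S3) for joins of a step with a cell in $S\cup\{x,y\}$.

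By symmetry, it remains to check (S3) for a cell $r=s\vee(x\vee b)$, where $c$ is an $\alpha$, $b\in B\cap S$, and $s$ is a step.

Suppose $s\in S$. By (S2), $s\vee b$ is not a cell, so $s\vee b\not\ge g$. Then $r=x\vee(s\vee b)$ is new, and being a cell, it has $s\vee b\in B$. Only the vertical part of (S3) can apply, and if it does, (D2) places the two pieces consecutively in one column.

Suppose $s=y$, so that $r=g\vee b$. If $d=v_j$ and (S3) applies, then $[x,b]$ is open below. If $d=h_i$ and (S3) applies, then $c=\alpha_{i+1}$ and $r$ has phase $(i,\hgt b)\bmod 3$. By (D1) if $x$ joined the family of $g$, and by the choice of layout otherwise, $\lambda(r)$ stands immediately to the left of $[x,b]$. Thus (R1) holds in $S'$.

\medskip
\textbf{Condition (D3).} If $z$ is an axis element, use (D1). If $Q$ is a new family, it is a singleton, and Lemma~\ref{lm:layouts}(a) applies. So assume neither. If $Q$ has gained an element, then $c$ and $d$ are vertical. Hence $z\in S$, and the join of $z$ with the gained element is white, so no condition is added. Nor is one added if $Q$ is unchanged and $z\in S$.

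Finally, let $Q$ be unchanged and $z$ new, say $z=x\vee z_0$ with $z_0\in S$. For $b\in Q$, the join $z\vee b$ either equals $z_0\vee b$ or is new. If it is a new cell, then $x$ and $z_0\vee b$ are axis elements; comparing sorts gives $z_0=0$, so $z=x$ is an axis element after all. Thus every cell $z\vee b$ equals $z_0\vee b$. If $z_0=0$ there are none, and otherwise the layout that served for $z_0$ serves for $z$.
\end{proof}

\section{Where decidability ends}\label{sec:boundary}

We close by setting the results beside some positive ones.

First, the tiling algebras are close to algebras that are always representable. A finite integral relation algebra with a \emph{flexible} atom, one occurring in no forbidden triple of non-identity atoms, is representable \cite{Comer}. In $\fA_\W$, the white atoms fail to be flexible only in triples with two axis atoms. This small failure is enough to force a grid.

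Second, asking for more symmetry can restore decidability: Bodirsky \cite{Bodirsky} gives an algorithm that tests whether a finite relation algebra has a \emph{normal} representation, meaning one that is square, fully universal and homogeneous. A representation over $\Z$ is also highly symmetric, being invariant under a transitive cyclic group, but Theorem~\ref{th:RRA} shows that this kind of symmetry does not help.

Third, for a finitely based variety of monoids, (R1) and (R2) turn representability into the satisfiability of a first-order sentence. The non-representable finite algebras are then recursively enumerable, so our lower bound is sharp. This argument is unavailable for a single group, and we do not know the exact degree of the problem in Theorem~\ref{th:Z}.

Finally, our proofs leave two cases untouched. They do not apply to infinite groups all of whose abelian subgroups are finite. And since the representations we construct are infinite, they do not determine whether one can decide if the cyclic group spectrum \cite{AlmEtAl} of a finite algebra is empty.

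\end{document}
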